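\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Complex and symplectic Calabi--Yau $6$-manifolds]{Simply connected complex and symplectic Calabi--Yau $6$-manifolds with $b_2=1$ and no K\"ahler metric}
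\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many simply connected compact $6$-manifolds which have a complex structure with trivial canonical bundle and a symplectic structure with $c_1=0$, and which are not homotopy equivalent to any compact K\"ahler manifold. Their second Betti number is $1$, the smallest possible. They satisfy the $\ddb$-lemma and the Lefschetz property, and they have the Hodge numbers and the rational homotopy type of a quintic threefold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A K\"ahler structure on a manifold consists of a complex structure $J$ and a symplectic form $\omega$ for which $\omega(\cdot,J\cdot)$ is a Riemannian metric. On a compact manifold, this compatibility forces the $\ddb$-lemma, the Lefschetz property and formality \cite{DGMS}. The usual way of proving that a complex and symplectic manifold has no K\"ahler structure is to show that one of the topological consequences of these properties fails.

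The Kodaira--Thurston manifold \cite{Thurston} is the classical example, in dimension $4$. Simply connected examples cannot exist in that dimension, because compact complex surfaces with even $b_1$ are K\"ahler \cite{BHPV}. They were found in dimensions $\geq 8$ by Guan \cite{Guan} and by Bazzoni and Mu\~noz \cite{BM}. Then Bazzoni, Fern\'andez and Mu\~noz \cite{BFM} constructed one in dimension $6$, by resolving a quotient of the Iwasawa manifold. It fails the Lefschetz property for every symplectic form, so its real cohomology ring is not that of a K\"ahler manifold.

Qin and Wang \cite{QW} obtained infinitely many $6$-dimensional examples which are much closer to being K\"ahler. They are formal and have the Lefschetz property. They are also Calabi--Yau in both senses: the canonical bundle of $J$ is holomorphically trivial, and $c_1(\omega)=0$. However, their fundamental group is $\ZZ^2$, and the obstruction, which comes from cohomology with local coefficients, depends on this.

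For simply connected $6$-manifolds, the two Calabi--Yau conditions have been studied separately. Complex non-K\"ahler examples are due, among others, to Clemens and Friedman \cite{Friedman}, Fine and Panov \cite{FP}, and Hashimoto and Sano \cite{HS}. Symplectic examples are due to Fine and Panov \cite{FP,FP2}; see also \cite{Akhmedov} for constructions by symplectic sums. We note that the complex structures recently found on $S^6$ (see \cite{Engel}) give non-K\"ahler complex structures on $\CP^3$, but there the underlying manifold does admit a K\"ahler structure. This leads to the following question:
\begin{quote}
\textit{Can a simply connected compact $6$-manifold be Calabi--Yau in both senses, satisfy the $\ddb$-lemma and the Lefschetz property, and still admit no K\"ahler structure? Can this happen with $b_2=1$?}
\end{quote}
Our main result says that it happens for infinitely many homotopy types.

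\begin{theorem}\label{main}
For each integer $n\geq1$ coprime to $6$ there is a simply connected compact $6$-manifold $M_n$, with $H_2(M_n,\ZZ)\cong\ZZ\oplus\ZZ_n$, such that:
\begin{enumerate}
\item $M_n$ has a symplectic form $\omega$ with $c_1(\omega)=0$, and it satisfies the Lefschetz property for every symplectic form.
\item $M_n$ has a complex structure $J$ with holomorphically trivial canonical bundle, which satisfies the $\ddb$-lemma and is homotopic to an $\omega$-compatible almost complex structure.
\item $(M_n,J)$ has the rational homotopy type and the Hodge numbers of a smooth quintic in $\CP^4$.
\item Except for finitely many $n$, the manifold $M_n$ is not homotopy equivalent to any compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

Both the dimension and the value $b_2=1$ are minimal. We know of no earlier simply connected $6$-manifold without K\"ahler structures which is Calabi--Yau in both senses, nor of one which is complex and symplectic with $b_2=1$.

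In \cite{BFM} and \cite{QW} the two structures come from one geometric model. Here they are built separately. We define $M_n$ as a symplectic sum \cite{Gompf} of two rational threefolds along a K3 surface, with a gluing map that creates the torsion. The complex structure is then provided by the following existence theorem, which puts no condition on the cup product or on the Pontryagin class.

\begin{theorem}\label{thm:complex}
Let $n\geq 1$ be coprime to $6$. Every simply connected compact spin $6$-manifold with $H_2\cong\ZZ\oplus\ZZ_n$ and $b_3=204$ admits a complex structure which has trivial canonical bundle and satisfies the $\ddb$-lemma.
\end{theorem}

To prove it, we smooth normal crossing threefolds so as to get complex manifolds with fixed homology and arbitrarily many disjoint rigid rational curves in six given classes. Flops of these curves realize all values of the invariants which classify such manifolds. Finally, K\"ahler structures on $M_n$ are excluded by boundedness: K\"ahler threefolds with $b_2=1$, fixed degree and fixed $b_3$ have bounded torsion.

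Several ingredients have antecedents. Smoothings of two threefolds meeting along a K3 surface were studied in \cite{KN,Lee}. The idea of letting the polarizations of the two components move apart, in order to get unbounded non-K\"ahler families, is due to Hashimoto and Sano \cite{HS}. Flops are used to change the cubic form in \cite{Friedman,OV}. Torsion coming from a non-primitive sum of two sublattices of the K3 lattice appears in the twisted connected sums of \cite{CHNP}.

\section{Fibre sums along K3 surfaces}\label{sec:sums}

Compact manifolds are connected and have no boundary, except for cobordisms. Coefficients are in $\ZZ$ unless otherwise stated, and top degree classes are evaluated on the fundamental class.

Let $X_1,X_2$ be simply connected compact oriented $6$-manifolds with torsion-free $H_2$. Let $S$ be a K3 surface, and let $\imath_j\colon S\to X_j$ be smooth embeddings whose normal bundles have opposite Euler classes. Closed tubular neighbourhoods $U_j$ of $\imath_j(S)$ are then identified by a bundle map reversing the orientation of the fibres. Put $X_j^\circ=X_j-\operatorname{int}U_j$. The \emph{fibre sum} is $M=X_1^\circ\cup X_2^\circ$, glued along the boundaries. We write
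\[
\rho\colon H^2(X_1)\oplus H^2(X_2)\to H^2(S),\qquad \rho(\alpha_1,\alpha_2)=\imath_1^*\alpha_1-\imath_2^*\alpha_2 .
\]
The element $s=([S],-[S])$ lies in $\ker\rho$.

\begin{proposition}\label{prop:sum}
Suppose that some $2$-sphere in $X_1$ meets $S$ transversally in one point. Then:
\begin{enumerate}
\item $M$ is simply connected, and $\chi(M)=\chi(X_1)+\chi(X_2)-48$.
\item $H_2(M)\cong\ZZ^{r-1}\oplus\Tors(\coker\rho)$, where $r$ is the rank of $\ker\rho$.
\item For $R=\ZZ$ or $\ZZ_n$, each pair $(\alpha_1,\alpha_2)\in\ker(\rho\otimes R)$ defines a class in $H^2(M,R)$ which agrees with $\alpha_j$ on $X_j^\circ$. Triple products of these classes, and their products with $p_1$, are the sums of the corresponding products on $X_1$ and $X_2$. Moreover $H^2(M)=\ker\rho/\ZZ s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\pi_1(X_j^\circ)$ is normally generated by a meridian of $S$. The two meridians are identified in $M$, and the first bounds a disc in $X_1^\circ$. Together with $\chi(S)=24$, this gives (1).

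Let $W$ be obtained from $(X_1\sqcup X_2)\times[0,1]$ by identifying $U_1\times\{1\}$ with $U_2\times\{1\}$. It is an oriented cobordism from $X_1\sqcup X_2$ to $M$, homotopy equivalent to $X_1\cup_SX_2$. Since $S$ is simply connected, the Mayer--Vietoris sequence gives $H^2(W,R)=\ker(\rho\otimes R)$. It also shows that $H_2(W)$ is the cokernel of the transpose of $\rho$, which is isomorphic to $\ZZ^r\oplus\Tors(\coker\rho)$.

Up to homotopy, $W$ is also obtained from $M$ by attaching $U_1$ along $\partial U_1$. So $H_k(W,M)\cong H_{k-2}(S)$, and we have exact sequences
\[
0\to H_2(M)\to H_2(W)\to\ZZ\to0,\qquad 0\to\ZZ\to H^2(W)\to H^2(M)\to0 .
\]
In the second one the Thom class is sent to $\pm s$. This proves (2) and the description of $H^2(M)$. The products are additive because the classes involved, including $p_1$, extend to $W$, where $[M]=[X_1]+[X_2]$.
\end{proof}

Our $X_j$ will be blow-ups of $\CP^3$ along curves. Let $\pi\colon\widetilde X\to X$ be the blow-up of a compact complex threefold along a smooth connected curve $C$, with normal bundle $N_C$ and exceptional divisor $E$. Then $\chi(\widetilde X)=\chi(X)+\chi(C)$, and for $\alpha,\beta\in H^2(X,R)$ the standard formulas \cite[Chapter 4, \S6]{GH} give
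\begin{equation}\label{eqn:blowup}
\begin{gathered}
\pi^*\alpha\cdot\pi^*\beta\cdot E=0,\qquad \pi^*\alpha\cdot E^2=-\alpha\cdot C,\qquad E^3=-\deg N_C,\\
p_1(\widetilde X)\cdot\pi^*\alpha=p_1(X)\cdot\alpha-3\,\alpha\cdot C,\qquad p_1(\widetilde X)\cdot E=E^3 .
\end{gathered}
\end{equation}
If $C$ lies on a smooth anticanonical surface $S$, the strict transform of $S$ is anticanonical and isomorphic to $S$, and we call it $S$ again. We have $E|_S=C$, and each fibre of $E\to C$ meets $S$ transversally in one point.

\section{Flops and the classification of $6$-manifolds}\label{sec:flops}

From now on $n$ is coprime to $6$.

\begin{definition}
A marked manifold is a simply connected compact oriented spin $6$-manifold $X$, with classes $x\in H^2(X)$ and $y\in H^2(X,\ZZ_n)$ such that $(x,y)\colon H_2(X)\to\ZZ\oplus\ZZ_n$ is an isomorphism.
\end{definition}

For any compact spin $6$-manifold with classes $x\in H^2(X)$ and $y\in H^2(X,\ZZ_n)$, set
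\[
I(X)=(x^3,\ p_1x;\ x^2y,\ xy^2,\ y^3,\ p_1y)\in\ZZ^2\oplus\ZZ_n^4 .
\]
The number $(4x^3-p_1x)/24$ is the index of a twisted Dirac operator. Hence $I(X)$ belongs to
\[
\cA=\cA_0\oplus\ZZ_n^4,\qquad \cA_0=\{(a,b)\in\ZZ^2\mid b\equiv4a \bmod 24\}.
\]
For $\CP^3$, with $x$ and $y$ equal to $\lambda$ and $\mu$ times the hyperplane class, we get
\[
\sigma(\lambda,\mu)=(\lambda^3,\ 4\lambda;\ \lambda^2\mu,\ \lambda\mu^2,\ \mu^3,\ 4\mu).
\]
We shall use the six elements $\sigma_i=\sigma(\lambda_i,\mu_i)$ given by
\begin{equation}\label{eqn:labels}
(\lambda_1,\ldots,\lambda_6)=(1,-1,2,-2,0,0),\qquad(\mu_1,\ldots,\mu_6)=(-4,-4,2,1,1,2).
\end{equation}

\begin{lemma}\label{lem:semigroup}
Every element of $\cA$ is of the form $\sum m_i\sigma_i$ with integers $m_i\geq0$.
\end{lemma}

\begin{proof}
The projections $(1,4)$ and $(8,8)$ of $\sigma_1$ and $\sigma_3$ form a basis of $\cA_0$. The elements $\sigma_1+\sigma_2$, $\sigma_3+\sigma_4$, $\sigma_5$, $\sigma_6$ lie in $\ZZ_n^4$, where they are
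\[
(-8,0,-128,-32),\quad(12,6,9,12),\quad(0,0,1,4),\quad(0,0,8,8).
\]
Their determinant is $2^7\cdot3^2$, a unit of $\ZZ_n$. So the $\sigma_i$ generate $\cA$ as a group. Since $n(\sigma_1+\cdots+\sigma_6)=0$, the coefficients can be made non-negative.
\end{proof}

The next result is a case of the classification of Wall \cite{Wall} and Zhubr \cite{Zhubr}. We derive the form that we need.

\begin{proposition}\label{prop:classification}
Two marked manifolds with the same $b_3$ and the same invariant $I$ are diffeomorphic.
\end{proposition}

\begin{proof}
Let $K=\CP^\infty\times K(\ZZ_n,2)$. A marked manifold has normal $2$-type $K\times B\Spin$, and the marking gives a normal $2$-smoothing. By \cite[Theorem D]{Kreck}, two of them are diffeomorphic if they have the same Euler characteristic and the same class in $\Omega_6^{\Spin}(K)$. So it is enough to see that the homomorphism $I\colon\Omega_6^{\Spin}(K)\to\cA$ is injective. It is surjective by Lemma \ref{lem:semigroup}.

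As $\CP^\infty$ is a retract of $K$, the group $\Omega_6^{\Spin}(K)$ is the direct sum of $\Omega_6^{\Spin}(\CP^\infty)\cong\Omega_4^{\Spin^c}\cong\ZZ^2$ and $\Omega_6^{\Spin}(K,\CP^\infty)$. For $n$ coprime to $6$, the group $H_i(K(\ZZ_n,2))$ is $\ZZ_n$ for $i=2,4,6$ and vanishes for $i=1,3,5$ \cite{EM}. The groups $\Omega_j^{\Spin}$, $0\leq j\leq6$, are $\ZZ,\ZZ_2,\ZZ_2,0,\ZZ,0,0$. Thus the only terms of total degree $6$ in the Atiyah--Hirzebruch spectral sequence of the pair are $H_6(K,\CP^\infty)=\ZZ_n^3$ and $H_2(K,\CP^\infty)=\ZZ_n$. Therefore $\Omega_6^{\Spin}(K)$ has rank $2$ and torsion of order at most $n^4$. A surjection from such a group onto $\cA\cong\ZZ^2\oplus\ZZ_n^4$ is an isomorphism.
\end{proof}

A \emph{$(-1,-1)$-curve} in a complex threefold $X$ is a smooth rational curve $\ell$ with normal bundle $\cO(-1)\oplus\cO(-1)$. The blow-up $\pi\colon\widetilde X\to X$ of $\ell$ has exceptional divisor $E=\CP^1\times\CP^1$. Contracting the other ruling gives $\pi'\colon\widetilde X\to X'$. The complex manifold $X'$ is the \emph{flop} of $X$ along $\ell$, and $X-\ell=X'-\ell'$, where $\ell'=\pi'(E)$.

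\begin{proposition}\label{prop:flop}
Let $X$ be a marked complex threefold which has trivial canonical bundle and satisfies the $\ddb$-lemma. Then its flop $X'$ along a $(-1,-1)$-curve $\ell$ has the same properties and the same $b_3$, and
\[
I(X')=I(X)-\sigma(x\cdot\ell,\ y\cdot\ell).
\]
\end{proposition}

\begin{proof}
The curves $\ell,\ell'$ have real codimension $4$, so $X'$ is simply connected and inherits a marking. The holomorphic volume form extends to $X'$ by Hartogs' theorem, without zeros. Also $\chi(X')=\chi(X)$, so $b_3$ does not change. The $\ddb$-lemma is a bimeromorphic invariant of compact complex threefolds \cite{YY}.

Let $\alpha\in H^2(X,R)$ correspond to $\alpha'\in H^2(X',R)$, and put $a=\alpha\cdot\ell$. The pull-backs of $\alpha$ and $\alpha'$ differ by a multiple of $E$. Evaluating on the two rulings, we find $\pi'^*\alpha'=\pi^*\alpha+aE$ and $\alpha'\cdot\ell'=-a$. Now use \eqref{eqn:blowup} with $E^3=2$. For three classes of degrees $a,b,c$ on $\ell$ we get
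\[
\alpha'\beta'\gamma'=\alpha\beta\gamma-3abc+2abc=\alpha\beta\gamma-abc.
\]
Computing $p_1(\widetilde X)\cdot\pi'^*\alpha'$ in two ways gives $p_1(X')\alpha'+3a=p_1(X)\alpha-3a+2a$. Hence $p_1(X')\alpha'=p_1(X)\alpha-4a$.
\end{proof}

\section{A family of symplectic $6$-manifolds}\label{sec:symplectic}

Let $Y$ be the blow-up of $\CP^3$ along a smooth plane cubic, with hyperplane class $H$ and exceptional divisor $E$. The cubic is cut out by equations of degree $\leq3$, so $\kappa=-K_Y=4H-E$ is very ample. The classes $H,\kappa$ form a basis of $H^2(Y)$. We have $\chi(Y)=4$ and $\kappa^3=64-36+12=40$.

Fix a smooth $S\in|\kappa|$, which is a K3 surface. Let $\Lambda=H^2(S)$, $h=H|_S$ and $k=\kappa|_S$. By the Lefschetz hyperplane theorem, $h$ and $k$ span a primitive sublattice of rank $2$. Every even lattice of rank $2$ embeds primitively in the sum of two hyperbolic planes, and its primitive embedding in $\Lambda$ is unique up to isometry \cite[Theorem I.2.9]{BHPV}. So $\Lambda$ is the orthogonal sum of a unimodular lattice $\Lambda'$ containing $h,k$ and a hyperbolic plane. Let $v$ be a primitive isotropic vector of that plane, and choose $a\in\Lambda'$ with $a\cdot k=0$ and $a\cdot h=1$. The Eichler transvections
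\[
T_\tau(z)=z+\tau(z\cdot a)v-\tau(z\cdot v)a-\tfrac12\tau^2(a\cdot a)(z\cdot v)v,\qquad\tau\in\RR,
\]
are isometries of $\Lambda\otimes\RR$ fixing $k$. The map $T=T_n$ is an isometry of $\Lambda$, with
\begin{equation}\label{eqn:T}
T(k)=k,\qquad T(h)=h+nv .
\end{equation}
The following is a standard consequence of the Torelli theorem.

\begin{lemma}\label{lem:psi}
Let $\eta_1,\eta_2$ be K\"ahler forms on $S$ in the class $mk$, $m>0$. There is a diffeomorphism $\psi$ of $S$ such that $\psi^*\eta_2=\eta_1$ and $\psi^*=T$ on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\cD=\{[z]\in\mathbb{P}(k^\perp\otimes\CC)\mid z\cdot z=0,\ z\cdot\bar z>0\}$. Let $\cD^\circ$ be the complement in $\cD$ of the hyperplanes $\delta^\perp$, for $\delta\in k^\perp\subset\Lambda$ with $\delta^2=-2$. By the Torelli theorem and the surjectivity of the period map \cite[Chapter VIII]{BHPV}, $\cD^\circ$ is the base of a universal family of marked K3 surfaces on which $k$ is ample. The surface $S$, with the markings $\mathrm{Id}$ and $T$, gives two points $p,T(p)\in\cD^\circ$. They are joined in $\cD$ by the path $T_\tau(p)$. Since $\cD-\cD^\circ$ is a locally finite union of complex hypersurfaces, they are also joined by a smooth path in $\cD^\circ$.

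K\"ahler forms in a given class form a convex set. Using a partition of unity along the path, we can therefore choose a smooth family of K\"ahler forms in the class $mk$ on the fibres, starting at $\eta_1$ and ending at $\eta_2$. Moser's theorem gives a symplectomorphism from the first fibre to the last one which respects the markings. This is $\psi$.
\end{proof}

Let $C\in|2k|$ be a smooth curve in $S$, so that $\chi(C)=-160$. Let $X_1$ be the blow-up of $Y$ along $C$, with exceptional divisor $F$, and let $X_2=Y$. For $m$ large there are K\"ahler forms $\omega_1$ on $X_1$ and $\omega_2$ on $X_2$ in the classes $(m+2)\kappa-F$ and $m\kappa$. Both restrict to the class $mk$ on $S$, and we apply Lemma \ref{lem:psi} to these restrictions.

Let $\imath_1\colon S\to X_1$ be the inclusion, and let $\imath_2\colon S\to X_2$ be $\psi$ followed by the inclusion. These are symplectic embeddings of $(S,\omega_1|_S)$, with normal Euler classes $k-2k=-k$ and $T(k)=k$. We define $M_n$ to be their fibre sum. By \cite[Theorem 1.4]{Gompf}, it has a symplectic form $\omega$ which agrees with $\omega_1$ and $\omega_2$ away from the gluing region.

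\begin{proposition}\label{prop:symplectic}
$M_n$ is simply connected, $H_2(M_n)\cong\ZZ\oplus\ZZ_n$, $b_3(M_n)=204$ and $c_1(\omega)=0$. The group $H^2(M_n)\cong\ZZ$ has a generator $x$ with $x^3=80$.
\end{proposition}

\begin{proof}
A fibre of $F$ meets $S$ once, so Proposition \ref{prop:sum} applies. By \eqref{eqn:T},
\[
\rho(\alpha H+\beta\kappa+\gamma F,\ \alpha'H+\beta'\kappa)=(\alpha-\alpha')h+(\beta+2\gamma-\beta')k-\alpha'nv .
\]
The image is spanned by $h,k,nv$, while $h,k,v$ span a primitive sublattice of rank $3$. So $\Tors(\coker\rho)=\ZZ_n$. The kernel has the basis $x=(\kappa,\kappa)$, $s=(\kappa-F,-\kappa)$. Hence $H_2(M_n)\cong\ZZ\oplus\ZZ_n$, $H^2(M_n)=\ZZ x$ and $x^3=40+40$. Also $\chi(M_n)=(4-160)+4-48=-200$, which gives $b_3=204$.

Write $c_1(\omega)=jx$. The kernel of $H^2(X_1)\to H^2(X_1^\circ)$ is generated by $[S]=\kappa-F=c_1(X_1)$. So $c_1(\omega)$ vanishes on $X_1^\circ$, and $j\kappa$ is a multiple of $\kappa-F$. This forces $j=0$.
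\end{proof}

\section{Construction of the complex structures}\label{sec:complex}

In this section we prove Theorem \ref{thm:complex}. The letters $S,h,X_1,X_2$ now denote new objects, which depend on $n$ and on an auxiliary integer $q\geq1$.

\subsection{A K3 surface with two quartic models}

Let $P$ be the lattice with orthogonal basis $e_0,\ldots,e_5,w$, where
\[
\la e_0,e_0\ra=1,\qquad\la e_i,e_i\ra=-1\quad(1\leq i\leq5),\qquad\la w,w\ra=-2q .
\]
Consider the vectors
\begin{align*}
A_1&=e_0+e_1, & A_2&=e_0-e_1, & A_3&=2e_0+e_2,\\
A_4&=2e_0+e_1+e_2, & A_5&=2e_0+e_3, & A_6&=2e_0+e_4 .
\end{align*}
Their squares are $0,0,3,2,3,3$, and they generate $\ZZ e_0\oplus\cdots\oplus\ZZ e_4$. Define also
\begin{align*}
f&=e_0+e_2,\\
h&=2e_0-e_1-e_3+e_5,\\
u&=4e_0+e_1+3e_2+e_3+2e_4,\\
\nu&=4h-(A_1+\cdots+A_6)=-2e_0-5e_1-2e_2-5e_3-e_4+4e_5 .
\end{align*}
We have $\la h,h\ra=\la u,u\ra=\la u,f\ra=1$, $\la f,f\ra=\la f,\nu\ra=0$, $\la u,\nu\ra=10$ and $\la\nu,\nu\ra=-67$. With the coefficients \eqref{eqn:labels},
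\begin{equation}\label{eqn:relations}
\sum_{i=1}^6\lambda_iA_i=0,\qquad\sum_{i=1}^6\mu_iA_i=u .
\end{equation}
Finally put
\[
h'=u+n^2qf+nw,\qquad A_7=4h'+\nu .
\]
Then $\la h',h'\ra=1$ and $\la A_7,A_7\ra=16+80-67=29$. Therefore
\begin{equation}\label{eqn:sums}
\sum_{i=1}^7A_i=4h+4h',\qquad\sum_{i=1}^7\la A_i,A_i\ra=40 .
\end{equation}
For $i=1,\ldots,6$, the numbers $\la A_i,f\ra$ are $1,1,1,1,2,2$, and the numbers $\la A_i,4u+\nu\ra$ are $15,13,18,19,29,21$. So
\begin{equation}\label{eqn:many}
\la A_i,A_7\ra\geq q,\qquad i=1,\ldots,6 .
\end{equation}

Every even lattice of signature $(1,r-1)$ with $r\leq10$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Morrison}. Take a K3 surface $S$ with $\Pic S=P$ and intersection form $4\la\cdot,\cdot\ra$. It has no class of square $-2$, so its ample cone is its positive cone, and we may assume that this cone contains $e_0$. The classes $h,h',A_1,\ldots,A_7$ lie in its closure, since they have non-negative square and positive coefficient of $e_0$.

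On a K3 surface without $(-2)$-curves the following holds \cite{SD}. A non-zero nef class $L$ is base point free. Its general member is smooth and connected if $L^2>0$ or if $L$ is primitive. If $L^2=4$, then $L$ is very ample unless $L\cdot D\in\{1,2\}$ for some class $D$ with $D^2=0$. All intersection numbers on $S$ are multiples of $4$, so $h$ and $h'$ both embed $S$ as a quartic in $\CP^3$. By Bertini's theorem we can also choose smooth connected curves $C_i\in|A_i|$, $1\leq i\leq7$, meeting transversally and with no triple points.

\subsection{Smoothing of a normal crossing threefold}

Embed $S$ in $\CP^3$ by $h$, and blow up $C_1,\ldots,C_7$ in this order, regarding each curve as lying on the current strict transform of $S$. Call the result $X_1$, and let $E_i\in H^2(X_1)$ be the pull-back of the $i$-th exceptional class. Let $X_2=\CP^3$, with hyperplane class $H'$, and embed $S$ in it by $h'$. The surface $S$ is anticanonical in both threefolds. By \eqref{eqn:sums}, its normal bundles are $\cO_S(-4h')$ and $\cO_S(4h')$.

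We use the smoothing theorem of Kawamata and Namikawa \cite[Theorem 4.2]{KN}, in the form given in \cite[Section 2]{HS}, where the variety need not be projective. It says the following. Let $Z_0=X_1\cup_SX_2$ be a proper simple normal crossing threefold with trivial dualizing sheaf, such that $H^2(Z_0,\cO)=0$, $H^1(X_j,\cO)=0$, and $N_{S/X_1}\otimes N_{S/X_2}\cong\cO_S$. Then $Z_0$ is the central fibre of a proper flat family over a disc, with smooth total space and smooth fibres $Z_t$, $t\neq0$.

In our case the dualizing sheaf is trivial because $S$ is connected and anticanonical in both components. The $X_j$ are rational, and the sequence
\[
0\to\cO_{Z_0}\to\cO_{X_1}\oplus\cO_{X_2}\to\cO_S\to0
\]
gives $H^1(Z_0,\cO)=H^2(Z_0,\cO)=0$. So the theorem applies. The vanishing of $H^1$ also implies that a trivializing section of the dualizing sheaf extends to the nearby fibres. Hence $Z_t$ has trivial canonical bundle for small $t\neq0$.

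Near $S$, the family is smoothly modelled on the product map $N_{S/X_1}\oplus N_{S/X_2}\to\CC$, and away from $S$ it is smoothly trivial. Thus $Z_t$ is the fibre sum of $X_1$ and $X_2$ (see \cite{Clemens}). The domain of $\rho$ has rank $9$. Its image is generated by $h,h'$ and the $A_i$, so it equals
\[
\ZZ e_0\oplus\cdots\oplus\ZZ e_5\oplus\ZZ\,nw\subset P .
\]
Since $P=\Pic S$ is primitive in $H^2(S)$, we get $\Tors(\coker\rho)=\ZZ_n$, and $\ker\rho$ has rank $2$. By \eqref{eqn:sums}, $\sum\chi(C_i)=-160$, so $\chi(Z_t)=-200$. Proposition \ref{prop:sum} now gives
\begin{equation}\label{eqn:Z}
\pi_1(Z_t)=1,\qquad H_2(Z_t)\cong\ZZ\oplus\ZZ_n,\qquad b_3(Z_t)=204 .
\end{equation}

\subsection{The $\ddb$-lemma}

The argument below goes back to Friedman \cite{Friedman2}. General criteria of this kind are given by T.-J. Lee \cite{TJLee} and Sano \cite{Sano}.

\begin{proposition}\label{prop:ddbar}
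$Z_t$ satisfies the $\ddb$-lemma for all small $t\neq0$.
\end{proposition}

\begin{proof}
The components of $Z_0$ are K\"ahler, so Steenbrink's theory applies \cite[Section 11.2]{PS}. The Fr\"olicher spectral sequence of $Z_t$ degenerates at $E_1$ for small $t$. Each $H^k(Z_t,\CC)$ has a limit mixed Hodge structure $(W,F)$, whose weights here lie between $k-1$ and $k+1$. The logarithm $N$ of the monodromy is a morphism of type $(-1,-1)$. The Hodge filtration of $Z_t$ is $e^{zN}F(t)$, where $t=e^{2\pi iz}$, and $F(t)$ is holomorphic in $t$ with $F(0)=F$.

By \cite[(5.21)]{DGMS}, it remains to show that this filtration defines a pure Hodge structure of weight $k$. For $k\neq3$, either $H^k=0$, or $k$ is even and $H^k$ has dimension $1$. In the latter case the limit has type $(k/2,k/2)$, and the claim is clear.

Let $k=3$, and let $V=P\otimes\RR\subset H^2(S,\RR)$ be the span of the image of $\rho$. The weight spectral sequence gives $\Gr^W_4=V^\perp$ and $\Gr^W_2=H^2(S,\RR)/V$. Up to sign, $N\colon\Gr_4^W\to\Gr_2^W$ is the natural map between them. It is an isomorphism because $V$ is non-degenerate.

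Put $\tau=\operatorname{Im}z$. We need
\[
e^{i\tau N}F^p(t)\oplus\overline{e^{i\tau N}F^{4-p}(t)}=H^3(Z_t,\CC)
\]
for each $p$. In holomorphic frames, this is the non-vanishing of a determinant of the form $Q(\tau)+O(\tau^me^{-2\pi\tau})$. Here $Q$ is the polynomial obtained on replacing $F(t)$ by $F$. So it suffices to prove that $Q\neq0$, which holds if $e^{i\tau N}F$ is pure of weight $3$ for large $\tau$.

Choose a real splitting of $W$, and let $g_\tau$ act by $\tau^{(j-3)/2}$ on the summand of weight $j$. Then $g_\tau e^{i\tau N}F=e^{iN}g_\tau F$, and $g_\tau F$ tends to the graded filtration $\Gr F$ as $\tau\to\infty$. As $g_\tau$ is real and purity is an open condition, we are reduced to $e^{iN}\Gr F$. The summand $\Gr_3^W$ is pure of weight $3$. The summand $\Gr^W_4\oplus\Gr^W_2$ is the tensor product of the weight $2$ Hodge structure $\Gr_2^W$ with a plane having a real basis $e,Ne$ and $F^1=\CC e$. On that plane, $e^{iN}F^1=\CC(e+iNe)$ defines a Hodge structure of weight $1$. The result follows.
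\end{proof}

\subsection{Rational curves}

By \eqref{eqn:relations} and the congruence $h'\equiv u\bmod nP$, the pairs
\[
x=\Big(-\sum_{i=1}^6\lambda_iE_i,\ 0\Big),\qquad y=\Big(-\sum_{i=1}^6\mu_iE_i,\ -H'\Big)
\]
lie in $\ker\rho$ and in $\ker(\rho\otimes\ZZ_n)$, respectively. They define classes $x\in H^2(Z_t)$ and $y\in H^2(Z_t,\ZZ_n)$.

\begin{proposition}\label{prop:curves}
For small $t\neq0$ the following holds.
\begin{enumerate}
\item $Z_t$ contains $6q$ disjoint $(-1,-1)$-curves $\ell_{ij}$, $1\leq i\leq6$, $1\leq j\leq q$, with $x\cdot\ell_{ij}=\lambda_i$ and $y\cdot\ell_{ij}=\mu_i$.
\item $(Z_t,x,y)$ is a marked manifold.
\item The integers $x^3$ and $p_1x$ do not depend on $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_1'$ be the threefold obtained after the first six blow-ups. Take $i\leq6$ and a point $p\in C_i\cap C_7$. By \eqref{eqn:many} there are at least $q$ such points, and none of them lies on a third curve $C_j$. Let $e\subset X_1'$ be the fibre over $p$ of the $i$-th exceptional divisor. Its normal bundle is $N_e=\cO\oplus\cO(-1)$, where the summand $\cO$ is tangent to that divisor. The curve $C_7\subset S$ meets $e$ at one point, still denoted $p$. It is transverse to the divisor there, because $C_i$ and $C_7$ are transverse in $S$.

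Let $\ell\subset X_1$ be the strict transform of $e$. Its normal bundle is the subsheaf of $N_e$ of sections whose value at $p$ lies in the direction of $C_7$. This subsheaf has degree $-2$ and no non-zero global section, so it is $\cO(-1)\oplus\cO(-1)$. Since $e$ is transverse to $S$, the last blow-up separates $\ell$ from $S$. Moreover $E_j\cdot\ell=-\delta_{ij}$ for $j\leq6$. The curves obtained in this way lie over distinct points of $\CP^3$, so they are disjoint.

These curves lie in the smooth locus of $Z_0$ and have $H^1(N_\ell)=0$. By Kodaira's stability theorem \cite{Kodaira} they deform to $Z_t$. For small $t$ the deformed curves are still disjoint $(-1,-1)$-curves, homologous to the original ones in $X_1^\circ$. This proves (1).

The pairs $(\lambda_1,\mu_1)=(1,-4)$ and $(\lambda_5,\mu_5)=(0,1)$ generate $\ZZ\oplus\ZZ_n$. So $(x,y)\colon H_2(Z_t)\to\ZZ\oplus\ZZ_n$ is surjective, and by \eqref{eqn:Z} it is an isomorphism. Also $Z_t$ is spin, because $c_1=0$. This is (2).

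The class $\xi=-\sum\lambda_iE_i$ comes from $X_1'$ and restricts to zero on $S$, so $\xi\cdot C_7=0$. By Proposition \ref{prop:sum} and \eqref{eqn:blowup}, we have $x^3=\xi^3$ and $p_1x=p_1(X_1')\xi$. The centre of the $i$-th blow-up has normal bundle of degree
\[
C_i^2+(4h-C_1-\cdots-C_{i-1})\cdot C_i .
\]
Hence \eqref{eqn:blowup} expresses both numbers in terms of the intersection numbers of $h,A_1,\ldots,A_6$, which do not involve $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complex}}

Let $X$ be a manifold as in the statement, and choose an orientation and a marking for it. For each $q$, let $Z(q)$ be a fibre $Z_t$ as above, with $t$ small enough. By Proposition \ref{prop:curves}(3), the component of $I(Z(q))-I(X)$ in $\cA_0$ is independent of $q$. So this difference takes only finitely many values in $\cA$. By Lemma \ref{lem:semigroup}, there is $q_0\geq1$ such that each of these values is of the form $\sum m_i\sigma_i$ with $0\leq m_i\leq q_0$.

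Take $q=q_0$, and write $I(Z(q_0))-I(X)=\sum m_i\sigma_i$ in this way. Flop the disjoint curves $\ell_{ij}\subset Z(q_0)$ with $j\leq m_i$. By Propositions \ref{prop:flop} and \ref{prop:ddbar}, the result is a marked complex threefold $Z'$ with trivial canonical bundle which satisfies the $\ddb$-lemma. It has $b_3(Z')=204$ and $I(Z')=I(X)$. By Proposition \ref{prop:classification}, $Z'$ is diffeomorphic to $X$. \qed

\section{Topological properties of $M_n$}\label{sec:topology}

We return to the symplectic manifolds $(M_n,\omega)$ of Section \ref{sec:symplectic}. The two propositions below prove Theorem \ref{main}.

\begin{proposition}
$M_n$ satisfies (1), (2) and (3) of Theorem \ref{main}.
\end{proposition}

\begin{proof}
We know that $c_1(\omega)=0$. Since $b_1=0$ and $b_2=1$, the Lefschetz property for a symplectic form $\Omega$ reduces to $[\Omega]^3\neq0$. So (1) holds.

By Proposition \ref{prop:symplectic}, $M_n$ is spin and Theorem \ref{thm:complex} applies to it. Let $J$ be the resulting complex structure. Replacing $J$ by $-J$ if necessary, we may assume that it induces the same orientation as $\omega$. On an oriented $6$-manifold with torsion-free $H^2$, an almost complex structure is determined up to homotopy by $c_1$ \cite[Theorem 9]{Wall}. As $c_1(J)=c_1(\omega)=0$, we get (2).

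The algebra $H^*(M_n,\QQ)$ is the sum of $\QQ[x]/(x^4)$ and a space $H^3$ of dimension $204$, with a non-degenerate skew pairing into $\QQ x^3$. The same description holds for the quintic. Simply connected compact $6$-manifolds are formal \cite{NM}, so the two have the same rational homotopy type. Finally, the $\ddb$-lemma gives Hodge decomposition and symmetry for $(M_n,J)$. Thus $h^{1,0}=h^{2,0}=0$, $h^{1,1}=h^{3,0}=1$ and $h^{2,1}=101$, as for the quintic.
\end{proof}

\begin{proposition}\label{prop:nonkahler}
Only finitely many of the manifolds $M_n$ are homotopy equivalent to a compact K\"ahler manifold.
\end{proposition}

\begin{proof}
Let $V$ be a compact K\"ahler manifold homotopy equivalent to some $M_n$. It is a simply connected threefold with $b_2=1$ and $b_3=204$. In particular $h^{2,0}=0$, and by the Kodaira embedding theorem $H^2(V)$ is generated by an ample class $L$. By Proposition \ref{prop:symplectic}, $L^3=80$.

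Write $K_V=mL$. A Fano threefold has index at most $4$ \cite{KO}, so $m\geq-4$. If $m>0$, then $K_V$ is ample, and Yau's inequality \cite{Yau} together with the Riemann--Roch formula gives
\[
240\,m^3=3K_V^3\leq8\,K_V\cdot c_2(V)=-192\,\chi(\cO_V)=192\,(h^{3,0}-1)\leq192\cdot101 .
\]
Hence $|m|\leq4$ in all cases.

By Matsusaka's theorem, as refined by Koll\'ar and Matsusaka \cite{KM}, $dL$ is very ample for all $d$ beyond a bound depending only on $L^3$ and $K_V\cdot L^2$. So we can fix such a $d$ independently of $V$ and $n$. After a general projection, $V$ is a smooth subvariety of $\CP^7$ of degree $80d^3$. Smooth threefolds of a given degree in $\CP^7$ form finitely many algebraic families, so they have finitely many diffeomorphism types. Therefore the order $n$ of $\Tors H_2(V)$ is bounded.
\end{proof}

\begin{remark}
The manifolds $M_n$ have pairwise different homotopy types, because their groups $H_2$ differ. The proof of Proposition \ref{prop:nonkahler} does not identify the exceptional values of $n$. In particular, we do not know whether $M_1$, whose homology is torsion-free, admits a K\"ahler structure.
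\end{remark}

\begin{thebibliography}{99}

\bibitem{Akhmedov} A. Akhmedov, \emph{Simply connected symplectic Calabi--Yau 6-manifolds}, arXiv:1107.2623.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BFM} G. Bazzoni, M. Fern\'andez and V. Mu\~noz, \emph{A 6-dimensional simply connected complex and symplectic manifold with no K\"ahler metric}, J. Symplectic Geom. 16 (2018); arXiv:1410.6045.

\bibitem{BM} G. Bazzoni and V. Mu\~noz, \emph{Manifolds which are complex and symplectic but not K\"ahler}, arXiv:1404.7662.

\bibitem{Clemens} C. H. Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. 44 (1977).

\bibitem{CHNP} A. Corti, M. Haskins, J. Nordstr\"om and T. Pacini, \emph{$G_2$-manifolds and associative submanifolds via semi-Fano 3-folds}, Duke Math. J. 164 (2015).

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

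\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. 60 (1954).

\bibitem{Engel} P. Engel, \emph{Complex structures on $S^6$}, arXiv:2609.38442.

\bibitem{FP} J. Fine and D. Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, Geom. Topol. 14 (2010).

\bibitem{FP2} J. Fine and D. Panov, \emph{The diversity of symplectic Calabi--Yau six-manifolds}, J. Topol. 6 (2013).

\bibitem{Friedman} R. Friedman, \emph{On threefolds with trivial canonical bundle}, Proc. Sympos. Pure Math. 53, Amer. Math. Soc., 1991.

\bibitem{Friedman2} R. Friedman, \emph{The $\ddb$-lemma for general Clemens manifolds}, Pure Appl. Math. Q. 15 (2019).

\bibitem{Gompf} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

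\bibitem{Guan} D. Guan, \emph{Examples of compact holomorphic symplectic manifolds which are not K\"ahlerian II}, Invent. Math. 121 (1995).

\bibitem{HS} K. Hashimoto and T. Sano, \emph{Examples of non-K\"ahler Calabi--Yau 3-folds with arbitrarily large $b_2$}, Geom. Topol. 27 (2023).

\bibitem{KN} Y. Kawamata and Y. Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994).

\bibitem{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).

\bibitem{Kodaira} K. Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963).

\bibitem{KM} J. Koll\'ar and T. Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. 105 (1983).

\bibitem{Kreck} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

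\bibitem{Lee} N.-H. Lee, \emph{Calabi--Yau construction by smoothing normal crossing varieties}, Internat. J. Math. 21 (2010).

\bibitem{TJLee} T.-J. Lee, \emph{Finite distance problem on the moduli of non-K\"ahler Calabi--Yau $\ddb$-threefolds}, arXiv:2404.19125.

\bibitem{Morrison} D. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).

\bibitem{NM} J. Neisendorfer and T. Miller, \emph{Formal and coformal spaces}, Illinois J. Math. 22 (1978).

\bibitem{OV} Ch. Okonek and A. Van de Ven, \emph{Cubic forms and complex 3-folds}, Enseign. Math. 41 (1995).

\bibitem{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem{QW} L. Qin and B. Wang, \emph{A family of compact complex and symplectic Calabi--Yau manifolds that are non-K\"ahler}, Geom. Topol. 22 (2018).

\bibitem{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974).

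\bibitem{Sano} T. Sano, \emph{On Hodge structures of compact complex manifolds with semistable degenerations}, arXiv:2405.01291.

\bibitem{Thurston} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976).

\bibitem{Wall} C. T. C. Wall, \emph{Classification problems in differential topology. V. On certain 6-manifolds}, Invent. Math. 1 (1966).

\bibitem{YY} S. Yang and X. Yang, \emph{Bott--Chern blow-up formulae and the bimeromorphic invariance of the $\ddb$-lemma for threefolds}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{Yau} S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977).

\bibitem{Zhubr} A. V. Zhubr, \emph{Classification of simply connected six-dimensional spinor manifolds}, Math. USSR Izv. 9 (1975).

\end{thebibliography}

\end{document}
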